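\documentclass[abstract]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bbm,enumerate}

\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\sA}{\mathsf A}\newcommand{\sB}{\mathsf B}
\newcommand{\sL}{\mathsf L}\newcommand{\sM}{\mathsf M}
\newcommand{\dd}{\mathbbm d}\newcommand{\rd}{\mathsf d}
\newcommand{\p}{\overline}\newcommand{\m}{\underline}
\newcommand{\tg}{\tilde g}\newcommand{\hg}{\hat g}\newcommand{\htg}{\hat{\tilde g}}
\newcommand{\var}[3]{\frac{\delta_{#1}{#2}}{\delta{#3}}}
\DeclareMathOperator{\D}{D}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\res}{res}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
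\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A single-site Lagrangian 2-form for the non-abelian Toda and Volterra hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a closed formula for a semi-discrete Lagrangian 2-form describing all flows of the Toda hierarchy, with scalar or matrix fields. Its multi-time Euler-Lagrange equations are equivalent to the hierarchy, and all its doubly continuous coefficients depend on one lattice site only. These coefficients form a Lagrangian 2-form in their own right, whose Euler-Lagrange equations generate every polynomial PDE satisfied by a single Toda particle. The same coefficients also serve for the entire Volterra hierarchy. Finally, we answer a question of Sleigh and Vermeeren: the single-site equation $q_3=q_{111}+3q_1q_2-2q_1^3$ is not integrable by itself, in the sense that it has no higher symmetries, local or quasi-local.
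\end{abstract}

\section{Introduction}

A Lagrangian multiform encodes a family of commuting equations in one differential form on the space of all their independent variables. Solutions are the fields for which the integral of this form is stationary on every submanifold of the appropriate dimension. The idea originates in lattice equations \cite{LN} and has a counterpart for hierarchies of PDEs \cite{SuV}.

Sleigh and Vermeeren \cite{SV} developed the theory on $\Z\times\R^N$ and applied it to the Toda hierarchy. They constructed a semi-discrete 2-form, with coefficients $L_{0j}$ and $L_{ij}$, whose multi-time Euler-Lagrange equations follow from the hierarchy. From $L_{12}$ and $L_{13}$ they obtained two equations without lattice shifts,
\begin{align}
&q_{22}=q_{1111}+2q_{11}q_2+4q_{12}q_1-6q_1^2q_{11},\label{q22}\\
&q_3=q_{111}+3q_1q_2-2q_1^3,\label{q3}
\end{align}
where subscripts are derivatives with respect to $t_1,t_2,t_3$. Their general $L_{ij}$ contains an implicitly defined term and couples several lattice sites. Only $L_{12}$ was brought to a form involving one site. They left open what the higher single-site equations are and whether \eqref{q3} is integrable by itself, and they noted the lack of a direct Lagrangian description of the Volterra hierarchy.

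Here we work with a field $g$ with values in $\mathrm{GL}_r$. The scalar case is $g=\exp q$. Let $\tg$ and $\hg$ be the Miwa shifts of $g$ with parameters $\lambda$ and $\mu$. We obtain all doubly continuous coefficients by expanding
\[
\Big(\frac1\lambda-\frac1\mu\Big)\tr\big(Y-1-\log Y\big),\qquad Y=\frac{\mu\tg-\lambda\hg}{\mu-\lambda}\,g^{-1},
\]
which contains no lattice shift. For every $r$ and every number of flows this gives an explicit semi-discrete 2-form whose Euler-Lagrange equations are \emph{equivalent} to the Toda hierarchy (Theorem \ref{thm-toda}). Its continuous part is a variational principle for the complete set of single-site PDEs (Theorem \ref{thm-site}). Changing only the $L_{0j}$, we get a 2-form for the Volterra hierarchy in potential variables (Theorem \ref{thm-volterra}). We also determine all quasi-local symmetries of \eqref{q3} and find only translations (Theorem \ref{thm-nogo}).

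Several ingredients are known. The expansion of discrete Lagrangians in Miwa variables is due to Vermeeren \cite{V}, who used it for a Toda 1-form and for two quad equations. The identification of a Miwa shift with a B\"acklund transformation comes from the factorisation method \cite{Su}. For $r=1$ our generating functions are three-point Lagrangians of the kind studied by Boll, Petrera and Suris \cite{BPS}. The non-abelian lattices go back to \cite{BMRL,Sa}. It is classical that the Toda and Volterra shifts are B\"acklund transformations of NLS-type systems \cite{SY,AS}, and Miwa-shift presentations of such hierarchies can be found in \cite{Ve,DM}.

Among related multiforms, the 1-forms of \cite{CDS} treat Toda chains as finite-dimensional systems. The continuous 2-forms for AKNS-type hierarchies in \cite{SNC,CS,CSV} use two or infinitely many fields and have no lattice direction. Semi-discrete KP systems are treated in \cite{N}, and generating 2-forms for the Landau-Lifschitz and Krichever-Novikov hierarchies in \cite{NZZ}. To our knowledge, none of the four theorems above appears in the literature.

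The paper is arranged as follows. Section \ref{sec-forms} recalls semi-discrete 2-forms and Section \ref{sec-gen} explains how to generate them. Section \ref{sec-toda} deals with the Toda lattice and its single-site equations, and Section \ref{sec-volterra} with the Volterra lattice. After some concluding remarks, an appendix contains the computation of the symmetries of \eqref{q3}.

\section{Semi-discrete Lagrangian 2-forms}\label{sec-forms}

Fix $r\ge1$ and $N\ge2$. A field is a smooth map $g:\Z\times\R^N\to\mathrm{GL}_r(\C)$, where $\R^N$ may be replaced by an open subset. The lattice shift is $\T$, and we write $g^{[n]}=\T^ng$, $\p g=\T g$, $\m g=\T^{-1}g$ and $\Delta=\T-\mathsf{id}$. For a multi-index $I$, the corresponding derivative is $g_I$, and $\D_j$ is the total derivative with respect to $t_j$. We abbreviate
\[
\beta_j=g_jg^{-1},\qquad b=\beta_1 .
\]

Let $\cA_j$ be the algebra generated by the entries of all $(g^{[n]})^{-1}$ and of all $g_I^{[n]}$ with $I$ involving only $t_1,\dots,t_j$. In particular, $\cA_0$ contains no derivatives. Let $\cA=\bigcup_j\cA_j$, and let $\cA_j^0\subset\cA_j$ be the subalgebra in which only $n=0$ occurs. We say that a matrix lies in one of these algebras if its entries do. Partial derivatives of $P\in\cA$ are defined by
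$\delta P=\sum_{n,I}\tr\big(\frac{\partial P}{\partial g_I^{[n]}}\,\delta g_I^{[n]}\big)$, and variational derivatives by
\[
\var{j}{P}{g_I}=\sum_{\alpha\ge0}(-\D_j)^\alpha\frac{\partial P}{\partial g_{It_j^\alpha}},\qquad
\var{ij}{P}{g_I}=\sum_{\alpha,\gamma\ge0}(-\D_i)^\alpha(-\D_j)^\gamma\frac{\partial P}{\partial g_{It_i^\alpha t_j^\gamma}} .
\]

\begin{definition}
A \textbf{semi-discrete 2-form} is a pair
\[
\cL=(\cL^1,\cL^2)=\Big(\sum_jL_{0j}\,\rd t_j\,,\ \sum_{i<j}L_{ij}\,\rd t_i\wedge\rd t_j\Big)
\]
with coefficients in $\cA_N$ and $L_{ji}=-L_{ij}$. Its exterior derivative $\dd\cL$ has coefficients
\[
P_{0ij}=\Delta L_{ij}-\D_iL_{0j}+\D_jL_{0i},\qquad P_{ijk}=\D_iL_{jk}+\D_jL_{ki}+\D_kL_{ij}.
\]
We call $\cL$ \textbf{single-site} if all $L_{ij}$ lie in $\cA_N^0$.
\end{definition}

The main text of \cite{SV} uses the backward difference. Replacing $L_{ij}$ by $\T L_{ij}$ converts our convention into that one.

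We use two published characterisations. First, a field is \textbf{critical} for $\cL$, meaning that the action is stationary on every semi-discrete surface, if and only if it satisfies $\delta\dd\cL=0$ \cite[Proposition 9]{SV}. In other words, all partial derivatives of $P_{0ij}$ and $P_{ijk}$ must vanish. Second, a field on $\R^N$ is critical for the continuous 2-form $\cL^2$ if and only if, for distinct $i,j,k$, the following expressions vanish \cite{SuV}:
\begin{subequations}\label{EL}
\begin{align}
&\var{ij}{L_{ij}}{g_I}&&I\not\ni t_i,t_j,\label{EL1}\\
&\var{ij}{L_{ij}}{g_{It_j}}-\var{ik}{L_{ik}}{g_{It_k}}&&I\not\ni t_i,\label{EL2}\\
&\var{ij}{L_{ij}}{g_{It_it_j}}+\var{jk}{L_{jk}}{g_{It_jt_k}}+\var{ki}{L_{ki}}{g_{It_kt_i}}&&\text{all }I.\label{EL3}
\end{align}
\end{subequations}

The next lemma collects the consequences of $\delta\dd\cL=0$ that we need. It is a variant of \cite[Theorem 10]{SV}.

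\begin{lemma}\label{lem-EL}
Let $\cL$ be single-site. The expressions \eqref{EL} and, for $I\not\ni t_j$, the expressions
\begin{equation}\label{ELsd}
\sum_{n\in\Z}\T^{-n}\var{j}{L_{0j}}{g_I^{[n]}}\qquad\text{and}\qquad\var{j}{L_{0j}}{g_I^{[-1]}}
\end{equation}
are linear combinations of shifts and total derivatives of the coefficients of $\delta\dd\cL$.
\end{lemma}
\begin{proof}
The expressions \eqref{EL2} and \eqref{EL3} are the variational derivatives of $P_{ijk}$, in the three directions $t_i,t_j,t_k$, with respect to $g_{It_jt_k}$ and $g_{It_it_jt_k}$; see the proof of \cite[Theorem 10]{SV}.

For the others, note that $\partial(\D_iP)/\partial g_{Jt_i}=\partial P/\partial g_J+\D_i(\partial P/\partial g_{Jt_i})$, and that $\D_i$ commutes with $\partial/\partial g_J$ if $J\not\ni t_i$. Hence the sums defining the variational derivatives telescope. For $I\not\ni t_i,t_j$ we find $\var{ij}{P_{0ij}}{g_I}=-\var{ij}{L_{ij}}{g_I}$. For $I\not\ni t_j$ and any $i\ne j$ we find
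\[
\var{ij}{P_{0ij}}{g^{[n]}_{It_i}}=\var{ij}{(\Delta L_{ij})}{g^{[n]}_{It_i}}-\var{j}{L_{0j}}{g_I^{[n]}} .
\]
The first term on the right is zero unless $n\in\{0,1\}$, and it cancels when we apply $\T^{-n}$ and sum over $n$.
\end{proof}

\section{Generating Lagrangians}\label{sec-gen}

For a formal parameter $\lambda$, put
\[
\partial_\lambda=-\sum_{j\ge1}\frac{\lambda^j}{j}\D_j,\qquad\T_\lambda=\exp\partial_\lambda,\qquad\Delta_\lambda=\T_\lambda-\mathsf{id}.
\]
The Miwa shift $\T_\lambda$ is an automorphism of $\cA[[\lambda]]$. We denote $\T_\lambda$ by a tilde and $\T_\mu$ by a hat. The Bernoulli operator
\[
\cB_\lambda=\frac{\partial_\lambda}{\exp\partial_\lambda-1}=1+\frac\lambda2\D_1+\lambda^2\Big(\frac14\D_2+\frac1{12}\D_1^2\Big)+\dots
\]
satisfies $\cB_\lambda\Delta_\lambda=\partial_\lambda$, and its coefficient of $\lambda^s$ contains only $\D_1,\dots,\D_s$. The following definition adapts the continuum limit of \cite{V} by keeping one direction discrete.

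\begin{definition}
Let $\ell_{0\lambda}\in\lambda\cA[[\lambda]]$ and $\ell_{\lambda\mu}=-\ell_{\mu\lambda}\in\lambda\mu\cA[[\lambda,\mu]]$. The 2-form \textbf{generated} by these series has the coefficients given by
\begin{equation}\label{gen}
-\sum_{j\ge1}\frac{\lambda^j}{j}L_{0j}=\cB_\lambda\ell_{0\lambda},\qquad
\sum_{i,j\ge1}\frac{\lambda^i\mu^j}{ij}L_{ij}=\cB_\lambda\cB_\mu\ell_{\lambda\mu}.
\end{equation}
\end{definition}

\begin{prop}\label{prop-gen}
Let $\approx$ denote equality modulo an ideal of $\cA$ that is invariant under $\T^{\pm1}$ and all $\D_j$. For expressions linear in the $\delta g_I^{[n]}$ it is understood coefficient by coefficient. Suppose there are such expressions $\theta_0$ and $\theta_\lambda$, the latter a series in $\lambda$ without constant term, with
\begin{subequations}\label{theta}
\begin{align}
\delta\ell_{0\lambda}&\approx\Delta\theta_\lambda-\Delta_\lambda\theta_0,\label{theta1}\\
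\delta\ell_{\lambda\mu}&\approx\Delta_\lambda\theta_\mu-\Delta_\mu\theta_\lambda.\label{theta2}
\end{align}
\end{subequations}
Then the generated 2-form satisfies $\delta\dd\cL\approx0$.
\end{prop}
\begin{proof}
Write $\cB_\lambda\theta_\lambda=-\sum_j\lambda^j\vartheta_j/j$. Apply $\cB_\lambda$ to \eqref{theta1} and $\cB_\lambda\cB_\mu$ to \eqref{theta2}. Comparing coefficients gives
\[
\delta L_{0j}\approx\Delta\vartheta_j-\D_j\theta_0,\qquad\delta L_{ij}\approx\D_i\vartheta_j-\D_j\vartheta_i .
\]
Since $\delta$, $\Delta$ and the $\D_j$ commute, all terms in $\delta P_{0ij}$ and $\delta P_{ijk}$ cancel in pairs.
\end{proof}

Both of our examples use the same $\ell_{\lambda\mu}$. Define $\eta$, $F(\lambda)$ and $F^{(j)}$ by
\[
\eta=\tg g^{-1}=1-\lambda F(\lambda)=1-\sum_{j\ge1}F^{(j)}\lambda^j .
\]
Then $F^{(j)}-\beta_j/j\in\cA^0_{j-1}$, and the first coefficients are
\[
F^{(1)}=b,\qquad F^{(2)}=c:=\tfrac12(g_2-g_{11})g^{-1},\qquad F^{(3)}=d:=\big(\tfrac13g_3-\tfrac12g_{12}+\tfrac16g_{111}\big)g^{-1}.
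\]
For a matrix series $X$ with constant term $1$, let $f(X)=\tr(X-1-\log X)$. Its variation is $\delta f(X)=\tr\big(\delta X(1-X^{-1})\big)$. We set
\begin{equation}\label{ell}
\ell_{\lambda\mu}=\Big(\frac1\lambda-\frac1\mu\Big)f(Y),\qquad
Y=\frac{\mu\tg-\lambda\hg}{\mu-\lambda}\,g^{-1}=1+\lambda\mu\sum_{i,j\ge0}F^{(i+j+2)}\lambda^i\mu^j .
\end{equation}
As $f(Y)$ is symmetric and divisible by $\lambda^2\mu^2$, this is an antisymmetric power series divisible by $\lambda\mu$.

\begin{lemma}\label{lem-Lij}
The coefficients generated by \eqref{ell} satisfy $L_{ij}\in\cA^0_{\max(i,j)}$. Moreover, $L_{12}=\tr c^2$ and $L_{1j}-\tr(c\beta_j)\in\cA^0_{j-1}$ for $j\ge3$.
\end{lemma}
\begin{proof}
Regard the $F^{(s)}$ as independent matrices. The derivative of $\ell_{\lambda\mu}$ with respect to $F^{(s)}$ is $(\mu^{s-1}-\lambda^{s-1})(1-Y^{-1})$. Since $1-Y^{-1}$ is divisible by $\lambda\mu$, every monomial of this derivative has degree at least $s$ in $\lambda$ or in $\mu$. So the coefficient of $\lambda^i\mu^j$ in $\ell_{\lambda\mu}$ depends only on the $F^{(s)}$ with $s\le\max(i,j)$. The Bernoulli operators introduce no higher times, which proves the first claim.

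Only the quadratic term of $f$ contributes to the coefficient of $\lambda\mu^j$, which is therefore $\frac12\sum_{s=2}^j\tr(F^{(s)}F^{(j+2-s)})$. This gives the remaining claims.
\end{proof}

In particular, the coefficients with $i,j\le N$ define a 2-form on $\R^N$ without any truncation error.

\section{Toda lattice}\label{sec-toda}

We consider difference operators $\sum_nf_n\Lambda^n$ with matrix coefficients, where $\Lambda f=\p f\Lambda$. The subscripts $+$ and $-$ denote the parts with $n\ge0$ and $n<0$, and $\res$ is the coefficient of $\Lambda^0$. With
\[
a=\p gg^{-1},\qquad\sL=\Lambda+b+\m a\Lambda^{-1},
\]
the non-abelian Toda hierarchy reads
\begin{equation}\label{toda}
b_1=a-\m a,\qquad\beta_j=\res\sL^j\quad(2\le j\le N).
\end{equation}
For $g=\exp q$ it starts with $q_{11}=a-\m a$ and $q_2=q_1^2+a+\m a$, where $a=\exp(\p q-q)$, as in \cite{SV}.

\subsection{Lax formulation}

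Let $\cP\subset\cA_1$ be generated by the shifts of $g^{\pm1}$ and $b$. Define derivations $X_j$ of $\cP$, commuting with $\T$, by
\[
X_jg=(\res\sL^j)\,g,\qquad X_j\sL=[(\sL^j)_+,\sL]=-[(\sL^j)_-,\sL].
\]
The commutator contains only $\Lambda^0$ and $\Lambda^{-1}$. The first coefficient defines $X_jb$ and the second agrees with the rule for $X_jg$. As usual, the Lax equations imply $X_i(\sL^j)_+-X_j(\sL^i)_+=[(\sL^i)_+,(\sL^j)_+]$. This gives $[X_i,X_j]\sL=0$ and, on taking residues, $[X_i,X_j]g=0$.

We therefore have a homomorphism $\pi:\cA\to\cP$, $g_I^{[n]}\mapsto\T^nX^Ig$, which is the identity on $\cP$ and intertwines $\D_j$ with $X_j$. In this section $P\approx0$ means $\pi(P)=0$. Using \eqref{toda}, its shifts and derivatives, and the identity $\D_jb=\D_1\beta_j+[\beta_j,b]$, every element of $\cA_N$ can be reduced to an element of $\cP$. Hence, if $P\in\cA_N$ and $P\approx0$, then $P$ vanishes on all solutions of \eqref{toda}. The converse holds too, because periodic initial data of any period can be prescribed freely.

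The next lemma is a matrix version of the B\"acklund transformation and superposition formula of the Toda lattice, compare \cite{Su,BPS}.

\begin{lemma}\label{lem-BT}
We have
\begin{subequations}\label{BT}
\begin{align}
b&\approx F(\lambda)-\lambda g\,\m\tg^{-1},\label{BT1}\\
\tilde b&\approx F(\lambda)-\lambda\p g\,\tg^{-1},\label{BT2}\\
Y^{-1}&\approx1-\lambda\mu\,g\,\m\htg^{-1}.\label{BT3}
\end{align}
\end{subequations}
\end{lemma}
\begin{proof}
We apply $\pi$ throughout, so that $\D_j=X_j$. All operators below are power series in $\lambda,\mu$ whose coefficients are finite difference operators.

Let $\sL(s)=\exp(s\partial_\lambda)\sL$, $g(s)=\exp(s\partial_\lambda)g$ and $\varphi=\log(1-\lambda\sL(s))$. With a prime for the $s$-derivative,
\[
\sL(s)'=[\varphi_+,\sL(s)]=-[\varphi_-,\sL(s)],\qquad g(s)'=(\res\varphi)\,g(s).
\]
Solve $\sA'=\sA\varphi_-$ and $\sB'=\varphi_+\sB$ order by order in $\lambda$, with $\sA(0)=\sB(0)=1$. Then $\sL(s)=\sB\sL\sB^{-1}=\sA^{-1}\sL\sA$, and so $(\sA\sB)'=\sA\varphi\sB=\log(1-\lambda\sL)\sA\sB$. Writing $\sA_\lambda,\sB_\lambda$ for the values at $s=1$, we obtain
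\begin{equation}\label{factor}
1-\lambda\sL=\sA_\lambda\sB_\lambda,\qquad1-\lambda\tilde\sL=\sB_\lambda\sA_\lambda .
\end{equation}
Here $\sA_\lambda-1$ contains only negative and $\sB_\lambda$ only non-negative powers of $\Lambda$, and a factorisation of this type is unique. From $\sB_\lambda=\sA_\lambda^{-1}(1-\lambda\sL)$ we see that the top term of $\sB_\lambda$ is $-\lambda\Lambda$. From $\sA_\lambda=(1-\lambda\sL)\sB_\lambda^{-1}$ we see that $\sA_\lambda$ has no terms below $\Lambda^{-1}$. Furthermore, $\res\sB$ solves the same initial value problem as $g(s)g^{-1}$. Using the $\Lambda^{-1}$-coefficient of the first equation in \eqref{factor}, we conclude that
\[
\sB_\lambda=\eta-\lambda\Lambda,\qquad\sA_\lambda=1-\lambda g\,\m\tg^{-1}\Lambda^{-1}.
\]
The residues of \eqref{factor} are now \eqref{BT1} and \eqref{BT2}.

Next, $(1-\lambda\sL)(1-\mu\sL)=\sA_\lambda(1-\mu\tilde\sL)\sB_\lambda=(\sA_\lambda\tilde\sA_\mu)(\tilde\sB_\mu\sB_\lambda)$. The left hand side is symmetric in $\lambda$ and $\mu$, so uniqueness gives $\tilde\sB_\mu\sB_\lambda=\hat\sB_\lambda\sB_\mu$. Therefore
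\[
\tilde\sA_\mu\hat\sB_\lambda\sB_\mu=(1-\mu\tilde\sL)\sB_\lambda=\sB_\lambda(1-\mu\sL)=\sB_\lambda\sA_\mu\sB_\mu,
\]
and $\tilde\sA_\mu\hat\sB_\lambda=\sB_\lambda\sA_\mu$. In terms of
\[
W=g^{-1}-\lambda\mu\,\m\htg^{-1},\qquad W^*=\htg-\lambda\mu\,\p g,
\]
the residue of this identity is $\tg W=W^*\hg^{-1}$. Exchanging $\lambda$ and $\mu$ gives $\hg W=W^*\tg^{-1}$.

Finally, we have two expressions for $\tilde b$: Equation \eqref{BT2}, and $\T_\lambda$ applied to \eqref{BT1} with parameter $\mu$. Equating them and multiplying by $\lambda\mu$ yields $\mu\tg W-\lambda W^*\tg^{-1}=\mu-\lambda$. Thus $(\mu\tg-\lambda\hg)W=\mu-\lambda$, which is \eqref{BT3}.
\end{proof}

\subsection{Semi-discrete 2-form}

We complement \eqref{ell} with
\begin{equation}\label{ell0}
\ell_{0\lambda}=\lambda\tr\big(\p g\,\tg^{-1}\big)-\frac1\lambda f(\eta)
=\tr\Big(\lambda a\eta^{-1}-\frac\lambda2F(\lambda)^2-\frac{\lambda^2}3F(\lambda)^3-\dots\Big).
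\end{equation}
For $r=1$ this is the Lagrangian of the discrete-time Toda lattice \cite{Su}. From the second expression we read off
\begin{equation}\label{L0j}
L_{01}=\tr\big(\tfrac12b^2-a\big),\qquad L_{0j}-\tr(b\beta_j)\in\cA_{j-1}\quad(j\ge2).
\end{equation}

\begin{thm}\label{thm-toda}
For all $r\ge1$ and $N\ge2$, the series \eqref{ell} and \eqref{ell0} generate a single-site semi-discrete 2-form $\cL$ on $\Z\times\R^N$. A field is critical for $\cL$ if and only if it solves the Toda hierarchy \eqref{toda}. On solutions, $\dd\cL=0$.
\end{thm}
\begin{proof}
The first statement follows from Lemma \ref{lem-Lij} and \eqref{L0j}. Put $\varepsilon=\delta g\,g^{-1}$ and
\[
\theta_0=-\tr(\varepsilon b),\qquad\theta_\lambda=\lambda\tr\big(\delta g\,\m\tg^{-1}\big).
\]
We check \eqref{theta}. Since $\delta f(\eta)=-\lambda\tr\big((\tilde\varepsilon-\varepsilon)F(\lambda)\big)$, Equations \eqref{BT1} and \eqref{BT2} give
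\begin{align*}
\delta\ell_{0\lambda}&=\lambda\tr\big(\delta\p g\,\tg^{-1}\big)+\tr\big(\tilde\varepsilon\,(F(\lambda)-\lambda\p g\,\tg^{-1})\big)-\tr\big(\varepsilon F(\lambda)\big)\\
&\approx\T\theta_\lambda-\T_\lambda\theta_0+\theta_0-\theta_\lambda .
\end{align*}
Using $(\lambda^{-1}-\mu^{-1})(Y-1)=F(\mu)-F(\lambda)$, we also find
\begin{align*}
\delta\ell_{\lambda\mu}&=\tr\Big(\Big(\frac{\delta\tg}{\lambda}-\frac{\delta\hg}{\mu}\Big)g^{-1}(1-Y^{-1})\Big)-\tr\big(\varepsilon\,(F(\mu)-F(\lambda))\big)\\
&\approx\T_\lambda\theta_\mu-\T_\mu\theta_\lambda-\theta_\mu+\theta_\lambda ,
\end{align*}
by \eqref{BT3} in the first term and \eqref{BT1} in the second. Proposition \ref{prop-gen} now gives $\delta\dd\cL\approx0$, so solutions are critical.

Give $g^{[n]}$ the weight $2n$ and $\D_j$ the weight $j$. Then $a$ has weight $2$ and $F^{(j)}$ has weight $j$. It follows that $P_{0ij}$ and $P_{ijk}$ are homogeneous of weights $i+j+1$ and $i+j+k+1$. By Euler's identity each lies in the ideal generated by its own partial derivatives. Hence $\dd\cL\approx0$.

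Conversely, let $g$ be critical, so that the expressions \eqref{ELsd} vanish on $g$. For $j=1$ and $I=0$, the first of them is $g^{-1}(a-\m a-b_1)$, so the first Toda equation holds. Now let $j\ge2$ and assume the first $j-1$ equations. By \eqref{L0j},
\[
E:=\sum_n\T^{-n}\var{j}{L_{0j}}{g_1^{[n]}}\in g^{-1}\beta_j+\cA_{j-1}.
\]
We have $E\approx0$ by Lemma \ref{lem-EL} and the first part of the proof. Thus $gE-(\beta_j-\res\sL^j)$ lies in $\cA_{j-1}\cap\ker\pi$, and it vanishes on $g$ by the induction hypothesis. Since $E$ vanishes on $g$, the $j$-th equation follows.
\end{proof}

\subsection{Equations at a single lattice site}

We now discard $\cL^1$ and the lattice. Put $V=g^{-1}c$ and
\begin{align*}
R_2&=V_2+V_{11}+2VgV,\\
R_j&=F^{(j)}+\D_1F^{(j-1)}-\sum_{i=1}^{j-2}F^{(i)}F^{(j-i)}\qquad(j\ge3),
\end{align*}
where the subscript on $R$ is a label. For $j\ge3$ we have $R_j\in\beta_j/j+\cA^0_{j-1}$, so $R_j=0$ is an evolution equation in $t_j$. Let $\cJ_N\subset\cA^0_N$ be the ideal generated by the entries of $R_2,\dots,R_N$ and their derivatives with respect to $t_1,\dots,t_N$.

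\begin{thm}\label{thm-site}
Let $r\ge1$ and $N\ge2$.
\begin{enumerate}[(a)]
\item An element of $\cA_N^0$ vanishes on all solutions of the Toda hierarchy \eqref{toda} if and only if it belongs to $\cJ_N$.
\item A field $g:\R^N\to\mathrm{GL}_r(\C)$ is critical for the continuous 2-form $\cL^2$ generated by \eqref{ell} if and only if $R_2=\dots=R_N=0$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) We have $\delta L_{12}=\tr\big(V(\delta g_2-\delta g_{11})-2VgV\delta g\big)$, so
\begin{equation}\label{R2}
\var{12}{L_{12}}{g}=-R_2 .
\end{equation}
Hence $R_2\approx0$, by Lemma \ref{lem-EL} and Theorem \ref{thm-toda}. Multiply \eqref{BT2} on the right by $\eta=1-\lambda F$ and use $\tilde b\eta=\D_1\eta+\eta b$. The result is the Riccati equation
\[
a\approx\frac{F-b}{\lambda}+\D_1F-F(F-b).
\]
Its coefficient of $\lambda^{j-2}$, for $j\ge3$, states that $R_j\approx0$. Thus $\cJ_N\subset\ker\pi$.

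Let $\cC$ be the algebra generated by the entries of $g^{\pm1}$, $\D_1^ib$ and $\D_1^ic$ for $i\ge0$. It is also generated by $g^{-1}$, $\D_1^ig$ and $\D_1^iV$. Since $g_2=g_{11}+2gVg$ and $V_2\in\cC+\cJ_2$, the algebra $\cC+\cJ_2$ is invariant under $\D_1$ and $\D_2$. Hence it equals $\cA_2^0$. In the same way, $g_j\in\cA^0_{j-1}+\cJ_j$ implies $\cA_j^0=\cA^0_{j-1}+\cJ_j$ for $j\ge3$. So $\cA^0_N=\cC+\cJ_N$, and it remains to show that $\pi$ is injective on $\cC$.

Put $y^{(2n)}=\T^nb$ and $y^{(2n+1)}=\T^na$. The entries of $g$ and of all $y^{(n)}$ are algebraically independent in $\cP$. We have $\pi(b)=y^{(0)}$, and $\pi(c)=y^{(-1)}$ by the term of order $\lambda$ in \eqref{BT1}. Furthermore,
\[
X_1y^{(2n)}=y^{(2n+1)}-y^{(2n-1)},\qquad X_1y^{(2n+1)}=y^{(2n+2)}y^{(2n+1)}-y^{(2n+1)}y^{(2n)} .
\]
The odd-numbered matrices are invertible, so each of these relations can be solved rationally for either neighbour. By induction on $s$, the $2s+2$ matrices $X_1^iy^{(0)},X_1^iy^{(-1)}$ with $i\le s$ generate the same field as the $2s+2$ matrices $y^{(-s-1)},\dots,y^{(s)}$. Their entries, together with those of $g$, are therefore algebraically independent. This proves injectivity.

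(b) The expressions \eqref{EL} lie in $\cA_N^0$. They are in $\ker\pi$ by Lemma \ref{lem-EL} and Theorem \ref{thm-toda}, hence in $\cJ_N$ by (a). So every solution of $R_2=\dots=R_N=0$ is critical.

Conversely, a critical field satisfies $R_2=0$ by \eqref{R2}. For $j\ge3$, Lemma \ref{lem-Lij} shows that
\[
\var{1j}{L_{1j}}{g_2}-\frac j2\,g^{-1}R_j\in\cA^0_{j-1}.
\]
The first term is of type \eqref{EL1}. Both terms are in $\ker\pi$, so their difference lies in $\cJ_{j-1}$ by (a). Induction on $j$ gives $R_j=0$.
\end{proof}

\subsection{Explicit calculations}

The lowest terms of the two generating series are
\begin{align*}
\ell_{0\lambda}&=\lambda\tr\big(a-\tfrac12b^2\big)+\lambda^2\tr\big(ab-bc-\tfrac13b^3\big)+\dots,\\
\ell_{\lambda\mu}&=\tfrac12(\lambda\mu^2-\lambda^2\mu)\tr c^2+(\lambda\mu^3-\lambda^3\mu)\tr(cd)
+(\lambda^2\mu^3-\lambda^3\mu^2)\tr\big(\tfrac12d^2-\tfrac13c^3\big)+\dots
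\end{align*}
Inserting them in \eqref{gen}, we get
\begin{align*}
L_{01}&=\tr\big(\tfrac12b^2-a\big),&L_{02}&=\tr\big(b\beta_2-\tfrac13b^3-(b+\p b)a\big),\\
L_{12}&=\tr c^2,&L_{13}&=3\tr(cd)+\tfrac34\D_1\tr c^2,
\end{align*}
and
\[
L_{23}=\tr(3d^2-2c^3)+3\D_1\tr(cd)+\big(\tfrac12\D_1^2-\tfrac34\D_2\big)\tr c^2 .
\]
For $r=1$ we have $c=\frac12(q_2-q_{11}-q_1^2)$, and $L_{01}$, $L_{02}$, $\T L_{12}$ are exactly the coefficients $L_{01}$, $L_{02}$, $L_{12}'$ of \cite{SV}. The coefficients $L_{13}$ and $L_{23}$ replace expressions that extend over three and four sites there.

The definition of $V$ and the equations $R_2=R_3=0$ read
\[
g_2=g_{11}+2gVg,\qquad V_2=-V_{11}-2VgV,\qquad g_3=g_{111}+3g_1Vg+3gVg_1 .
\]
These are equations of the matrix AKNS hierarchy, with $V$ expressed through $g$. For $r=1$ they reduce to \eqref{q22} and \eqref{q3}. By Theorem \ref{thm-site}(a), the next scalar equation can be found by eliminating the shifts from
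\[
q_4=q_2^2+(b+\p b)^2a+(b+\m b)^2\m a+a\p a+\m a\,\m{\m a}.
\]
With $a+\m a=q_2-q_1^2$, $a-\m a=q_{11}$ and the first flow, this becomes
\[
q_4=q_{112}+2q_1q_{111}-\tfrac12q_{11}^2+\tfrac32q_2^2+3q_1^2q_2-\tfrac72q_1^4 .
\]

These flows commute on solutions of \eqref{q22}. It is natural to ask whether \eqref{q3} has higher symmetries when \eqref{q22} is not imposed. For equations in $2+1$ dimensions one has to allow non-local terms, as the KP equation shows \cite{MY,W}. We call an expression \textbf{quasi-local} if it is a formal series in powers of $q$, with constant coefficients, whose terms are built from $q$ by multiplication and the operators $\D_1^{\pm1},\D_2^{\pm1}$. This includes the quasi-local polynomials of \cite{MY,W}.

\begin{thm}\label{thm-nogo}
Every quasi-local symmetry of Equation \eqref{q3} is a linear combination of $1$, $q_1$, $q_2$ and $q_{111}+3q_1q_2-2q_1^3$.
\end{thm}

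The proof is given in the appendix. So, in the sense of the symmetry approach, \eqref{q3} is integrable only as a member of the system in Theorem \ref{thm-site}.

\section{Volterra lattice}\label{sec-volterra}

For the second example we write $u=\p gg^{-1}$ and $\sM=\Lambda+\m u\Lambda^{-1}$. The Volterra hierarchy in potential form is
\begin{equation}\label{volterra}
\beta_j=\res\sM^{2j}\qquad(1\le j\le N).
\end{equation}
Its first member, $b=u+\m u$, implies the non-abelian Volterra lattice $u_1=\p uu-u\m u$. The derivations $X_jg=(\res\sM^{2j})g$ of $\cA_0$ satisfy $X_j\sM=[(\sM^{2j})_+,\sM]$, so they commute as before. In this section $\pi:\cA\to\cA_0$ and $\approx$ refer to these derivations.

The operator $\sM^2=\Lambda^2+(u+\m u)+g\,\m{\m g}^{-1}\Lambda^{-2}$ is a Toda Lax operator with step two. Hence Lemma \ref{lem-BT} and Equation \eqref{theta2} remain valid with $\T$ replaced by $\T^2$. We keep $\ell_{\lambda\mu}$ and take
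\begin{equation}\label{ellV}
\ell_{0\lambda}=\tr\Big(Z\nu-\frac1\lambda\log(1+\lambda\nu)\Big),\qquad Z=(\tg+\lambda\p g)g^{-1},\qquad\nu=g\,\m\tg^{-1}.
\end{equation}
Since $\ell_{0\lambda}=\tr\big((\eta-1)\nu\big)+\lambda\tr\big(u\nu+\frac12\nu^2-\frac\lambda3\nu^3+\dots\big)$, this series has no constant term, and
\begin{equation}\label{L0jV}
L_{01}=\tr\big(b\m u-u\m u-\tfrac12\m u^2\big),\qquad L_{0j}-\tr(\beta_j\m u)\in\cA_{j-1}\quad(j\ge1).
\end{equation}

\begin{thm}\label{thm-volterra}
For all $r\ge1$ and $N\ge2$, the series \eqref{ell} and \eqref{ellV} generate a single-site semi-discrete 2-form $\cL$ on $\Z\times\R^N$. A field is critical for $\cL$ if and only if it solves the Volterra hierarchy \eqref{volterra}. On solutions, $\dd\cL=0$.
\end{thm}
\begin{proof}
In the proof of Lemma \ref{lem-BT}, applied to $\sM^2$, we also have $\sM(s)'=[\varphi_+,\sM(s)]$. Therefore
\[
\tilde\sM(\eta-\lambda\Lambda^2)\approx(\eta-\lambda\Lambda^2)\sM .
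\]
The coefficient of $\Lambda$ gives $\p\eta+\lambda\p u\approx\eta+\lambda\m{\tilde u}$. As $Z=\eta+\lambda u$, a backward shift yields $Z\approx\m\eta+\lambda\m{\m{\tilde u}}$, and so
\begin{equation}\label{nuZ}
\nu Z\approx\m u+\lambda g\,\m{\m\tg}^{-1}.
\end{equation}
Combining this with \eqref{BT1} for step two, we obtain
\[
(1+\lambda\nu)Z\approx\eta+\lambda(u+\m u)+\lambda^2g\,\m{\m\tg}^{-1}\approx1 .
\]
Hence the terms of $\delta\ell_{0\lambda}$ containing $\delta\nu$ drop out, and
\[
\delta\ell_{0\lambda}\approx\tr(\delta Z\,\nu)=\tr\big(\delta\tg\,\m\tg^{-1}\big)+\lambda\tr\big(\delta\p g\,\m\tg^{-1}\big)-\tr\big(\delta g\,g^{-1}\nu Z\big).
\]
By \eqref{nuZ}, this is \eqref{theta1} with
\[
\theta_0=-\tr\big(\delta g\,\m g^{-1}\big),\qquad\theta_\lambda=\lambda\tr\big(\delta g\,\m{\m\tg}^{-1}\big).
\]
This $\theta_\lambda$ is the one that occurs in \eqref{theta2} for step two, so Proposition \ref{prop-gen} gives $\delta\dd\cL\approx0$. Euler's identity, now with weight $n$ for $g^{[n]}$, gives $\dd\cL\approx0$.

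For the converse we use the second expression in \eqref{ELsd}. By \eqref{L0jV},
\[
E:=\var{j}{L_{0j}}{\m g}\in-\m g^{-1}\beta_j\m u+\cA_{j-1},
\]
and $E\approx0$. Thus $\m gE\m u^{-1}+\beta_j-\res\sM^{2j}$ lies in $\cA_{j-1}\cap\ker\pi$. For $j=1$ this space is zero. For $j\ge2$ its elements vanish on solutions of the first $j-1$ equations. Since $E$ vanishes on critical fields, \eqref{volterra} follows by induction.
\end{proof}

\begin{remark}
The Toda and Volterra 2-forms have the same continuous part. In particular, each site of a solution of \eqref{volterra} satisfies $R_2=\dots=R_N=0$. The variational principle is formulated in the potential $g$, which is related to $u$ just as the Toda positions are related to the Flaschka variable $a$. We make no claim about Lagrangians in $u$ alone.
\end{remark}

\section{Conclusions}

The single-site equations found in \cite{SV} are the first two members of a hierarchy that has its own Lagrangian 2-form, given in closed form by \eqref{ell}. This hierarchy accounts for all polynomial PDEs obeyed by one Toda particle. The Toda and Volterra lattices arise as two ways of extending the same continuous 2-form by a discrete direction, and in both cases the variational principle recovers exactly the lattice hierarchy.

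The proofs rest on the factorisation of $1-\lambda\sL$ into two first-order operators. For Lax operators of higher order, such as those of the bigraded Toda and Bogoyavlensky hierarchies, one of the factors is longer and additional fields are to be expected. We do not know whether a comparable single-site formula exists in those cases.

\section*{Appendix: symmetries of the third single-site equation}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}

We prove Theorem \ref{thm-nogo} using the symbolic representation \cite{MN,W} and a resonance argument of the type introduced by Zakharov and Schulman \cite{ZS}. Write $(x,y,t)=(t_1,t_2,t_3)$, so that the equation is
\begin{equation}\label{xyt}
q_t=q_{xxx}+3q_xq_y-2q_x^3 .
\end{equation}
A quasi-local series $\sigma$ is a symmetry if, degree by degree, it satisfies the linearisation of \eqref{xyt} as a consequence of \eqref{xyt}. Constants are symmetries, so we may assume that $\sigma=\sigma_1+\sigma_2+\dots$, with $\sigma_n$ of degree $n$ in $q$.

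Let $p_i=(k_i,l_i)$. For a non-empty set $I$ of indices, put
\[
p_I=(k_I,l_I)=\sum_{i\in I}p_i,\qquad\rho_I=\sum_{i\in I}k_i^3-k_I^3 .
\]
The term $\sigma_n$ is identified with its symbol $s_n(p_1,\dots,p_n)$, the coefficient of $\prod_i\epsilon_i\exp(k_ix+l_iy)$ in $\sigma_n\big[\sum_i\epsilon_i\exp(k_ix+l_iy)\big]$. It is a symmetric rational function whose denominator is a product of partial sums $k_J$ and $l_J$. We write $\Omega=s_1$.

\paragraph{An identity for the symbols.}
Take commuting parameters $\epsilon_i$ with $\epsilon_i^2=0$, and let $e_I=\prod_{i\in I}\epsilon_i\exp(k_ix+l_iy+k_i^3t)$. The sum $q=\sum_IA_Ie_I$ solves \eqref{xyt} if $A_{\{i\}}=1$ and, for $|I|\ge2$,
\begin{equation}\label{rec}
\rho_IA_I=N_I:=3\sum_{I=J\sqcup J'}k_Jl_{J'}A_JA_{J'}-2\sum_{I=J\sqcup J'\sqcup J''}k_Jk_{J'}k_{J''}A_JA_{J'}A_{J''},
\end{equation}
where the sums run over ordered partitions. The polynomial $\rho_I$ is non-zero for $|I|\ge2$, so this defines the $A_I$ as rational functions. For the same reason, a solution $\sum_IS_Ie_I$ of the linearised equation is determined by the $S_{\{i\}}$.

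One such solution is $\sigma[q]$, with $S_{\{i\}}=\Omega(p_i)$. Rescaling the $\epsilon_i$ infinitesimally gives another one with the same data, namely $S_I=A_I\sum_{i\in I}\Omega(p_i)$. Equating the two, we find
\begin{equation}\label{key}
\Phi_IA_I=\sum s_n(p_{J_1},\dots,p_{J_n})A_{J_1}\cdots A_{J_n},\qquad\Phi_I:=\sum_{i\in I}\Omega(p_i)-\Omega(p_I),
\end{equation}
where the sum is over unordered partitions of $I$ into $n\ge2$ blocks. If $\Omega=0$, then \eqref{key} shows inductively that all $s_n$ vanish. The symmetries $q_x$, $q_y$ and $q_t$ have linear symbols $k$, $l$ and $k^3$. It is therefore enough to prove that $\Omega$ is a linear combination of these.

\paragraph{A resonance.}
Take $I=\{1,2,3,4\}$ and $(k_1,k_2,k_3,k_4)=(1,5,-7,-8)$. Then $k_I=-9$ and $\rho_I=0$. No $k_J$ vanishes. Neither does any $\rho_J$ with $|J|\in\{2,3\}$, because
\[
\rho_{ij}=-3k_ik_j(k_i+k_j),\qquad\rho_{ijm}=-3(k_i+k_j)(k_i+k_m)(k_j+k_m).
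\]
At these values of the $k_i$, the function $N_I$ is a polynomial in $l_1,\dots,l_4$. By \eqref{rec}, $A_J$ has degree at most $|J|-1$ in $l_1$, and the top coefficient comes from the quadratic term with $1\in J'$ and $|J'|=|J|-1$. The coefficient of $l_1^3$ in $N_I$ is thus
\[
27k_2k_3k_4\sum_{2\le j<m\le4}\Big(\frac1{\rho_{1j}}+\frac1{\rho_{1m}}\Big)\frac1{\rho_{1jm}} .
\]
We have $(\rho_{12},\rho_{13},\rho_{14})=(-90,-126,-168)$ and $(\rho_{123},\rho_{124},\rho_{134})=(-216,-378,1890)$, so this coefficient equals
\[
27\cdot280\,\Big(\frac1{11340}+\frac{43}{952560}-\frac1{136080}\Big)=\frac{20}{21}\ne0 .
\]
Hence we can choose the $l_i$ such that $N_I\ne0$ and no $l_J$ vanishes. Near the resulting point, $\Phi_I$, $N_I$ and the right hand side of \eqref{key} are regular. Multiplying \eqref{key} by $\rho_I$, we conclude that $\Phi_I$ vanishes on the hypersurface $\rho_I=0$ near this point.

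\paragraph{The linear symbol.}
Since $\partial\rho_I/\partial k_4=3(k_4^2-k_I^2)\ne0$, the hypersurface is smooth, with local coordinates $k_1,k_2,k_3,l_1,\dots,l_4$. On it we have $\rd\Phi_I=\kappa\,\rd\rho_I$ for some function $\kappa$.

The $l$-components of this relation give $\partial_l\Omega(p_1)=\partial_l\Omega(p_I)=\partial_l\Omega(p_2)$. As $p_1$ and $p_2$ vary independently, $\partial_l\Omega$ is constant, so $\Omega=\gamma l+\omega(k)$ with $\omega$ rational. The $k$-components give
\[
\omega'(k_i)-\omega'(k_I)=3\kappa\,(k_i^2-k_I^2),
\]
so the three points $(k_i^2,\omega'(k_i))$, $i=1,2,3$, are collinear. Fixing $k_1$ and $k_2$, for which $k_1^2\ne k_2^2$, and varying $k_3$, we see that $\omega'$ is an affine function of $k^2$. Hence
\[
\Omega=\gamma l+\alpha_3k^3+\alpha_1k+\alpha_0 .
\]
On the hypersurface we then have $\Phi_I=3\alpha_0$, so $\alpha_0=0$. This completes the proof of Theorem \ref{thm-nogo}.\qed

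\end{document}
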